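\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Almost all matroids are neither multilinear nor representable over a division ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that almost every matroid has no representation over any division ring, has no multilinear representation of any order over any field, and violates some linear rank inequality. This extends Nelson's theorem that almost all matroids are non-representable over fields, although the number of matroids representable over division rings turns out to be doubly exponential.
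\end{abstract}

\section{Introduction}

A matroid $M$ with ground set $E$ and rank function $\rk$ is \emph{$k$-linear} over a division ring $D$ if there are subspaces $(V_e)_{e\in E}$ of a vector space over $D$ such that $V_X:=\sum_{e\in X}V_e$ has dimension $k\rk(X)$ for every $X\subseteq E$. It is \emph{representable} over $D$ if this holds with $k=1$, and \emph{multilinear} if it holds for some $k\ge1$ over some field. We ask whether a typical matroid is linear in any of these senses. As usual, a property holds for \emph{almost all} matroids if the proportion of matroids on $[n]$ that have it tends to $1$ as $n\to\infty$. The expected answer comes from a well-known conjecture of Mayhew, Newman, Welsh and Whittle~\cite{MNWW}.

\begin{conjecture}[Mayhew--Newman--Welsh--Whittle]\label{vamos}
Almost all matroids have the V\'amos matroid as a minor.
\end{conjecture}

A \emph{linear rank inequality} is an inequality $\sum_{X\subseteq E}a_X\dim V_X\ge0$, with real coefficients, that holds for all subspaces $(V_e)_{e\in E}$ of all finite-dimensional vector spaces over all fields. A matroid \emph{satisfies} it if $\sum_X a_X\rk(X)\ge0$. The best known example is Ingleton's inequality~\cite{Ingleton}; see~\cite{Kinser} for infinitely many others. Ingleton's inequality also holds over division rings, and it fails in every matroid with a V\'amos minor. Thus Conjecture~\ref{vamos} predicts a positive answer to all three parts of the following problem.

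\begin{problem}\label{prob}
Is it true that almost all matroids
\begin{enumerate}[label=(\alph*),nosep]
\item are not representable over any division ring,
\item are not multilinear,
\item violate some linear rank inequality?
\end{enumerate}
\end{problem}

The corresponding question for representations over fields was settled by Nelson~\cite{Nelson}. By counting zero-patterns of polynomials, following R\'onyai, Babai and Ganapathy~\cite{RBG}, he showed that at most $2^{n^3/4}$ matroids on $[n]$ are representable over a field, for $n\ge12$. In comparison, the argument of Knuth~\cite{Knuth} applied to the codes of Graham and Sloane~\cite{GrahamSloane} shows that the number $m_n$ of all matroids on $[n]$ satisfies
\begin{equation}\label{knuth}
\log_2 m_n\ge \frac1n\binom{n}{\lfloor n/2\rfloor}
\end{equation}
for $n\ge2$, and Bansal, Pendavingh and van der Pol~\cite{BPP} proved that this is tight up to a factor $2+o(1)$.

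The classes in Problem~\ref{prob} are much wilder. Multilinear matroids arise in the study of almost affine codes and ideal secret sharing~\cite{SA}, and K\"uhne and Yashfe~\cite{KY} proved that recognising them is undecidable; see~\cite{KPY} for their relation to division rings. Counting zero-patterns does not apply, as the order $k$ is unbounded in (b) and the variables do not commute in (a). In fact we will see in Theorem~\ref{lower} that doubly exponentially many matroids are representable over division rings. As for (c), Nelson and van der Pol~\cite{NvdP} constructed $2^{\Omega(n^{-2}\log n)\binom{n}{\lfloor n/2\rfloor}}$ matroids on $[n]$ that satisfy Ingleton's inequality. Progress on unavoidable minors includes the theorems that almost all matroids contain any given uniform matroid~\cite{PvdP}, and contain $M(K_4)$ or the rank-$3$ whirl~\cite{vdP}, but these minors are all representable. To our knowledge, each part of Problem~\ref{prob} has remained open.

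Our main result answers all three parts.

\begin{theorem}\label{main}
Let $\ell_n$ be the number of matroids on $[n]$ that are $k$-linear over some division ring for some $k\ge1$, or satisfy every linear rank inequality. Then
\[\log_2\ell_n=O\left(\frac{\log^2n}{n^2}\binom{n}{\lfloor n/2\rfloor}\right).\]
In particular, by~\eqref{knuth}, we have $\ell_n/m_n\le 2^{-(1-o(1))\binom{n}{\lfloor n/2\rfloor}/n}$.
\end{theorem}

Our use of large uniformity is in the spirit of the theorem of Keevash and Long~\cite{KL} that the Brown--Erd\H{o}s--S\'os Conjecture holds for dense linear $r$-graphs of large uniformity. Working in the bow-tie graph of Shapira and Tyomkyn~\cite{ST}, they compare two quantities. Density forces an average degree of order $r^2$, while a component in which every new edge brings almost its full quota of new vertices has average degree $O(r)$. So for large $r$, if all components are small then many are overdetermined. Gishboliner and Solymosi~\cite{GS} later made a similar comparison among the edges meeting one fixed edge.

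The non-bases of a rank-$r$ matroid also form an $r$-graph, and here large uniformity comes for free, as the count is dominated by ranks close to $n/2$. If an $\eps/n$ proportion of the $r$-sets are non-bases, then some non-basis lies in $\Omega(\eps n^3)$ bow-ties. We show that, apart from degenerate cases, each bow-tie imposes a linear equation on the same $O(n^2)$ unknowns, even when the scalars do not commute. This system is so overdetermined that a few of the bow-ties determine all the others.

Section~\ref{sec:proof} contains the proof of Theorem~\ref{main}. In Section~\ref{sec:remarks} we give the doubly exponential lower bound and describe what remains open, including Conjecture~\ref{vamos} itself.

\section{Proof}\label{sec:proof}

We first put the three notions of linearity into a common form. We then show that any large family of $r$-sets contains many bow-ties, and that there are few possibilities for the bow-ties through a given non-basis. In the last subsection these two facts are combined to give a short description of the matroid.

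Our matroid terminology follows Oxley~\cite{Oxley}. A \emph{non-basis} of a rank-$r$ matroid is a dependent set of size $r$. We write $X+u$ for $X\cup\{u\}$ and $X-i$ for $X\sm\{i\}$.

\subsection{Additive matroids}

We call a matroid $M$ on $E$ \emph{additive} if there are subgroups $(V_e)_{e\in E}$ of an abelian group such that, with $V_X=\sum_{e\in X}V_e$,
\begin{enumerate}[label=(A\arabic*),nosep]
\item the sum $V_I$ is direct whenever $I$ is independent,
\item $V_e\subseteq V_X$ whenever $e\in\cl(X)$,
\item $V_e\ne0$ whenever $e$ is not a loop.
\end{enumerate}

\begin{lemma}\label{additive}
Every matroid counted by $\ell_n$ is additive.
\end{lemma}

\begin{proof}
If $M$ is $k$-linear over a division ring, then the subspaces $V_e$ satisfy (A1)--(A3), by comparing dimensions.

Now suppose that $M$ satisfies every linear rank inequality. By the separation theorem, $\rk$ lies in the closure of the convex cone generated by the functions $X\mapsto\dim V_X$. So it is a limit of non-negative rational combinations of these functions. A direct sum of finitely many vector spaces, possibly over different fields, is a semisimple module over the product of those fields, and its length is the sum of the dimensions. After clearing denominators we therefore obtain positive integers $k_m$, semisimple modules $W_m$ of finite length, and submodules $W_{m,e}$, such that $W_{m,X}=\sum_{e\in X}W_{m,e}$ satisfies
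\[\len(W_{m,X})/k_m\to\rk(X)\quad\text{as }m\to\infty,\text{ for all }X\subseteq E.\]

We pass to a limit in the rank metric, a standard device. Consider sequences $(f_m)$ in which $f_m$ is an endomorphism of $W_m$. Call such a sequence \emph{negligible} if the image of $f_m$ has length $o(k_m)$. The negligible sequences form an additive subgroup; let $V$ be the quotient by this subgroup. Let $V_e\subseteq V$ consist of the classes of sequences in which each $f_m$ maps into $W_{m,e}$. Projections onto the submodules $W_{m,e}$ show that (A3) holds.

For (A1), let $I$ be independent. Suppose that $f_{m,e}$ maps into $W_{m,e}$ for each $e\in I$, and that $(\sum_{e\in I}f_{m,e})$ is negligible. The summation map $\bigoplus_{e\in I}W_{m,e}\to W_{m,I}$ has a kernel of length $o(k_m)$. Hence the map $(f_{m,e})_{e\in I}$ into this direct sum has an image of length $o(k_m)$, and so each of its components is negligible.

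For (A2), let $e\in\cl(X)$ and suppose that each $f_m$ maps into $W_{m,e}$. Let $\pi_m$ be a projection of $W_{m,e}$ onto $W_{m,e}\cap W_{m,X}$. Its kernel has length $\len(W_{m,X+e})-\len(W_{m,X})=o(k_m)$, so $(f_m)$ and $(\pi_mf_m)$ have the same class in $V$. The summation map $\bigoplus_{x\in X}W_{m,x}\to W_{m,X}$ splits, by semisimplicity. Thus $\pi_mf_m$ is a sum of maps into the submodules $W_{m,x}$ with $x\in X$, and its class lies in $V_X$.
\end{proof}

\subsection{Many bow-ties}

Fix $r$ with $2\le r\le n-2$. We say that two $r$-subsets $X,Y$ of $[n]$ form a \emph{bow-tie} if $|X\cap Y|=r-2$. For $r=3$ this is a pair of triples with one common vertex, as in~\cite{KL,ST}. We write
\[N=\binom nr\qquad\text{and}\qquad\Delta=\binom r2\binom{n-r}2,\]
so that there are $N$ sets of size $r$, and each lies in $\Delta$ bow-ties. The next lemma is an instance of the eigenvalue bound of Alon and Chung~\cite{AC}.

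\begin{lemma}\label{many}
Let $\cA$ be a family of $r$-subsets of $[n]$ with $|\cA|\ge n^2N/(4\Delta)$. Then some $X\in\cA$ forms a bow-tie with at least $|\cA|\Delta/(2N)$ members of $\cA$.
\end{lemma}

\begin{proof}
For $j=1,2$ let $A_j$ be the $N\times N$ matrix whose $(X,Y)$ entry is $1$ if $|X\cap Y|=r-j$, and is $0$ otherwise. Counting walks of length two gives $A_1^2=r(n-r)I+(n-2)A_1+4A_2$, that is,
\[4A_2=\Big(A_1-\frac{n-2}{2}I\Big)^2-\Big(\frac{(n-2)^2}{4}+r(n-r)\Big)I.\]
So every eigenvalue of $A_2$ is at least $-n^2/8$.

Let $\rho=|\cA|/N$ and write the indicator vector of $\cA$ as $f=\rho\mathbf 1+g$. Then $g$ is orthogonal to $\mathbf1$ and $\|g\|^2\le|\cA|$. As $A_2\mathbf1=\Delta\mathbf1$ and $\rho\Delta\ge n^2/4$, we get
\[f^TA_2f=\rho^2\Delta N+g^TA_2g\ge|\cA|\Big(\rho\Delta-\frac{n^2}{8}\Big)\ge|\cA|\,\frac{\rho\Delta}{2}.\]
The left side counts ordered pairs in $\cA$ that form bow-ties, so the lemma follows by averaging.
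\end{proof}

\subsection{Bow-ties through a non-basis}

For a non-basis $X$ of a matroid $M$, let $\cN_M(X)$ be the set of non-bases of $M$ that form a bow-tie with $X$. Each candidate has the form
\[X^{uv}_{ij}=(X\sm\{i,j\})\cup\{u,v\},\]
where $i,j\in X$ are distinct and $u,v\notin X$ are distinct. The aim of this subsection is to show that, for additive $M$, the status of all $\Delta$ candidates can be described using $O(n^2\log n)$ bits. The key step is to turn bow-ties into linear equations.

\begin{lemma}\label{equations}
Let $M$ be an additive matroid of rank $r$ on $E$, and let $X$ be a non-basis of rank $r-1$. Let $C$ be the unique circuit in $X$, and let $U=E\sm\cl(X)$. Then there are an abelian group $G$ and a map $\lambda:C\times U\to G$ such that, for all distinct $i,j\in C$ and distinct $u,v\in U$, the set $X^{uv}_{ij}$ is a non-basis if and only if
\begin{equation}\label{rect}
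\lambda(i,u)-\lambda(i,v)=\lambda(j,u)-\lambda(j,v).
\end{equation}
\end{lemma}

\begin{proof}
Let $Q=V_E/V_X$. For $i\in C$ and $u\in U$, the set $X-i$ is a basis of $\cl(X)$ and $X-i+u$ is a basis of $M$. So (A1) and (A2) give
\[V_X=\bigoplus_{e\in X-i}V_e\qquad\text{and}\qquad V_E=V_X\oplus V_u.\]
Thus the quotient map restricts to an isomorphism $V_u\to Q$. Let $s_u:Q\to V_u$ be its inverse. Note that $s_u(q)-s_v(q)\in V_X$ for all $u,v\in U$ and $q\in Q$.

Let $P$ be the external direct sum of the groups $V_e$ with $e\in X$. For $i\in C$ and $w\in V_X$, let $c_i(w)$ be the unique element of $P$ whose coordinates sum to $w$ and whose $i$-th coordinate is zero. Each $c_i:V_X\to P$ is a homomorphism. Fix $u_0\in U$, put $G=\Hom(Q,P)$, and define
\[\lambda(i,u)=c_i\circ(s_u-s_{u_0}).\]

Now fix distinct $i,j\in C$ and distinct $u,v\in U$, and write $Z=X\sm\{i,j\}$. By uniqueness, $c_i(w)=c_j(w)$ if and only if $w\in V_Z$. Since $\lambda(i,u)-\lambda(i,v)=c_i\circ(s_u-s_v)$, and likewise for $j$, equation~\eqref{rect} is equivalent to
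\begin{equation}\label{inZ}
s_u(q)-s_v(q)\in V_Z\quad\text{for all }q\in Q.
\end{equation}

Suppose that $X^{uv}_{ij}=Z+u+v$ is a non-basis. As $Z+u$ is independent, we have $v\in\cl(Z+u)$. So for any $q\in Q$, by (A2) we can write $s_v(q)=z+y$ with $z\in V_Z$ and $y\in V_u$. Reducing modulo $V_X$ shows that $y=s_u(q)$, which gives~\eqref{inZ}.

Conversely, \eqref{inZ} implies $V_v=s_v(Q)\subseteq V_Z+V_u$. As $v\notin\cl(X)$, it is not a loop, so $V_v\ne0$ by (A3). Hence $Z+u+v$ is dependent by (A1).
\end{proof}

We have no control over the group $G$, so we need a bound on the number of possible solution patterns that holds for all abelian groups at once. We add the equations one at a time, and show that only a few can fail to follow from the earlier ones.

\begin{lemma}\label{lattice}
Let $\cV\subseteq\ZZ^m$ be a set of vectors of Euclidean length $2$. At most $(|\cV|+1)^{2m}$ subsets of $\cV$ have the form $\cV\cap\ker\lambda$, where $\lambda$ is a homomorphism from $\ZZ^m$ to an abelian group.
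\end{lemma}

\begin{proof}
Let $\cK=\cV\cap\ker\lambda$, and let $L$ be the subgroup generated by $\cK$. Then $\cK\subseteq\cV\cap L\subseteq\cV\cap\ker\lambda$, so $\cK=\cV\cap L$. It therefore suffices to show that $L$ is generated by at most $2m$ vectors of $\cV$.

Choose a maximal linearly independent subset of $\cK$. It has $d\le m$ elements, and by Hadamard's inequality it generates a lattice $L_0$ with Gram determinant at most $4^d$. While $L_t\ne L$, obtain $L_{t+1}$ by adding a vector of $\cK\sm L_t$ as a new generator. All these lattices have rank $d$. Each step divides the Gram determinant by $[L_{t+1}:L_t]^2\ge4$, and the Gram determinant of a sublattice of $\ZZ^m$ is a positive integer. So there are at most $d$ steps.
\end{proof}

The remaining bow-ties through $X$ are governed by minors of rank or corank two, and for these we do not need additivity.

\begin{lemma}\label{local}
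Fix an $r$-subset $X$ of $[n]$. As $M$ ranges over the additive matroids of rank $r$ on $[n]$ in which $X$ is a non-basis, the set $\cN_M(X)$ takes at most $2^{O(n^2\log n)}$ values, where the implicit constant is absolute.
\end{lemma}

\begin{proof}
A rank-$2$ matroid is determined by its loops and parallel classes, so there are at most $(n+1)^n$ of them on any given subset of $[n]$. By duality, the same holds for matroids of corank $2$. We record $\rk(X)$, together with enough further data to decide whether any given $Y=X^{uv}_{ij}$ is a basis.

If $\rk(X)\le r-3$ then $\rk(Y)\le\rk(X)+2<r$, so $Y$ is never a basis.

If $\rk(X)=r-2$, we record $M|X$, which has corank $2$, and $M/X$, which has rank $2$. If $X\sm\{i,j\}$ is independent then it spans $X$. So $Y$ is a basis if and only if $X\sm\{i,j\}$ is independent in $M|X$ and $\{u,v\}$ is a basis of $M/X$.

Finally, suppose that $\rk(X)=r-1$. We record the circuit $C\subseteq X$ and the hyperplane $H=\cl(X)$, for which there are at most $4^n$ choices. We also record the rank-$2$ matroid $M/(X-j)$ for each $j\in X\sm C$, and the corank-$2$ matroid $M|(X+u)$ for each $u\in H\sm X$. These are at most $n$ matroids, so there are at most $(n+1)^{n^2}$ choices for them. Up to symmetry there are four cases.
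\begin{enumerate}[label=(\roman*)]
\item If $i,j\notin C$ then $C\subseteq Y$, and if $u,v\in H$ then $Y\subseteq H$. Either way, $Y$ is a non-basis.
\item If $i\in C$ and $j\notin C$, then $X\sm\{i,j\}$ is independent and spans $X-j$. So $Y$ is a basis if and only if $\{u,v\}$ is a basis of $M/(X-j)$.
\item If $i,j\in C$, $u\in H$ and $v\notin H$, then $Y-v\subseteq H$. So $Y$ is a basis if and only if $Y-v$ is independent in $M|(X+u)$.
\item If $i,j\in C$ and $u,v\in U=[n]\sm H$, then we apply Lemma~\ref{equations}. Extend $\lambda$ to a homomorphism on $\ZZ^{C\times U}$. Then $Y$ is a non-basis if and only if the vector
\[\mathbf e_{(i,u)}-\mathbf e_{(i,v)}-\mathbf e_{(j,u)}+\mathbf e_{(j,v)}\]
lies in $\ker\lambda$. There are fewer than $n^4$ such vectors, each has length $2$, and $|C\times U|\le r(n-r)\le n^2/4$. By Lemma~\ref{lattice}, there are at most $n^{2n^2}$ possibilities for the set of all non-bases of this type. We record this set too.
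\end{enumerate}
In total there are $2^{O(n^2\log n)}$ possible records, and each determines $\cN_M(X)$.
\end{proof}

\subsection{Completing the proof}

We cover most of the non-bases greedily by sets $\cN_M(X)$. This follows the pattern of Kleitman and Winston~\cite{KW}, and of the local covers in~\cite{BPP}, which describe the non-bases that differ from $X$ by a single exchange.

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{additive} it suffices to count additive matroids on $[n]$, and we may assume that $n$ is large. We treat each rank $r$ separately. A matroid of rank $r$ is determined by its set of non-bases. If $r<n/3$ or $r>2n/3$ then there are at most $2^N$ such sets, where $N=\binom nr\le2^{0.92n}$, and this is within the required bound. So suppose that $n/3\le r\le2n/3$. Then $n^4/100\le\Delta\le n^4/64$.

Let $M$ be an additive matroid of rank $r$, and let $\cA_0$ be its set of non-bases. While $|\cA_t|\ge n^2N/(4\Delta)$, we use Lemma~\ref{many} to choose $X_t\in\cA_t$ forming a bow-tie with at least $|\cA_t|\Delta/(2N)$ members of $\cA_t$, and we set $\cA_{t+1}=\cA_t\sm\cN_M(X_t)$. Then $|\cA_t|\le Ne^{-t\Delta/(2N)}$, so the process stops at some time
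\[T\le1+\frac{2N}{\Delta}\ln\frac{4\Delta}{n^2}=O\Big(\frac{N\log n}{n^4}\Big).\]
At this point $|\cA_T|\le25N/n^2$, and
\[\cA_0=\cA_T\cup\cN_M(X_0)\cup\dots\cup\cN_M(X_{T-1}).\]

Thus $M$ is determined by $\cA_T$ and the sequence of pairs $(X_t,\cN_M(X_t))$. By Lemma~\ref{local} there are at most $2^n\cdot2^{O(n^2\log n)}$ choices for each pair, so there are $2^{O(Nn^{-2}\log^2n)}$ choices for the sequence. The number of choices for $\cA_T$ is at most
\[\sum_{s\le25N/n^2}\binom Ns\le\Big(\frac{en^2}{25}\Big)^{25N/n^2}=2^{O(Nn^{-2}\log n)}.\]
Since $N\le\binom n{\lfloor n/2\rfloor}$, summing over $r$ proves the theorem.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

In contrast with Nelson's theorem, the bound in Theorem~\ref{main} must be doubly exponential, even if we only count matroids representable over division rings.

\begin{theorem}\label{lower}
For $n\ge12$, at least $2^{2^{\lfloor(n-4)/8\rfloor}}$ matroids on $[n]$ are representable over a division ring.
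\end{theorem}

The proof encodes words by cycles, as in Dowling geometries~\cite{Dowling}. We use the following form of the Mal'cev--Neumann theorem (see \cite[Section 14]{Lam}). If a group $\Gamma$ has a bi-invariant total order and acts by automorphisms on a field $F$, then some division ring contains $F$ as a subfield and $\Gamma$ as a multiplicative subgroup, with $\gamma x\gamma^{-1}=\gamma(x)$ for all $\gamma\in\Gamma$ and $x\in F$. Free groups have such orders (see \cite[Section 6]{Lam}).

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $d=\lfloor(n-4)/8\rfloor$, and let $f:\ZZ\to\{0,1\}$ be any function that vanishes outside $\{0,\dots,2^d-1\}$. Let $F$ be the field of rational functions over $\mathbb Q$ in variables $b_j$, $j\in\ZZ$. Let the free group on $a,t$ act on $F$ by $a(b_j)=2^{f(j)}b_j$ and $t(b_j)=b_{j+1}$. In the resulting division ring $D$ we have $t^mb_0t^{-m}=b_m$, and so
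\begin{equation}\label{word}
a\,t^m\,b_0\,t^{-m}\,a^{-1}\,t^m\,b_0^{-1}\,t^{-m}=2^{f(m)}.
\end{equation}
For $0\le m<2^d$, use the binary expansion of $m$ to write each $t^{\pm m}$ as a product of $d$ factors, where the factor for digit $s$ is either $1$ or $t^{\pm2^s}$. The left side of~\eqref{word} becomes a product $g_Lg_{L-1}\cdots g_1$ with $L=4d+4$. Four positions have a fixed value, and each of the other $4d$ positions has two allowed values.

For each position $p$ and each value $g$ allowed there, take the vector $\mathbf e_p-\mathbf e_{p+1}g$ in the right vector space $D^L$, with indices modulo $L$. Label these $8d+4$ vectors in a way that does not depend on $f$, and add zero vectors to obtain a matroid $M_f$ on $[n]$.

The equation $\sum_p(\mathbf e_p-\mathbf e_{p+1}g_p)c_p=0$ says that $c_{p+1}=g_pc_p$ for all $p$. So it has a non-zero solution if and only if $g_L\cdots g_1=1$. By~\eqref{word}, the set of $L$ vectors corresponding to $m$ is dependent in $M_f$ if and only if $f(m)=0$. Hence the $2^{2^d}$ matroids $M_f$ are distinct.
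\end{proof}

Theorems~\ref{main} and~\ref{lower} show that the number of matroids on $[n]$ representable over division rings is $2^{2^{\Theta(n)}}$, but they leave the constant in the top exponent between $1/8$ and $1$. We also note that the bound on $\log_2\ell_n$ in Theorem~\ref{main} is within a factor $O(\log n)$ of the lower bound in~\cite{NvdP} for matroids satisfying Ingleton's inequality. So no argument using that inequality alone could do much better.

Our proof does not give Conjecture~\ref{vamos}. A dependency among the equations~\eqref{rect} may involve a number of bow-ties that grows with $n$, so we do not obtain a forbidden minor of bounded size. Nor does it decide whether almost all matroids are non-algebraic in positive characteristic, which would also follow from Conjecture~\ref{vamos}. However, additivity entered the count only through Lemma~\ref{local}, and there is room to spare there. The same calculation shows that a class of matroids has vanishing proportion whenever it satisfies that lemma with the bound $2^{o(n^3/\log n)}$. It would be interesting to know whether algebraic matroids have this property.

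\end{document}
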